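\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\silp}{silp}
\DeclareMathOperator{\spli}{spli}
\DeclareMathOperator{\sfli}{sfli}
\newcommand{\Lim}{\varprojlim\nolimits}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sA}{\mathsf A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ro}{\mathcal R}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}

\begin{document}

\title[The Gedrich--Gruenberg equality for graded rings]
{The Gedrich--Gruenberg equality \\
for graded rings of arbitrary cardinality, \\
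and a compactness theorem for direct sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Gedrich and Gruenberg asked whether the supremum $\silp R$ of the injective dimensions of projective modules equals the supremum $\spli R$ of the projective dimensions of injective modules.
 One-sided counterexamples are known, but the commutative and two-sided forms of the problem are open.
 Assuming that $\aleph_\omega$ is a strong limit cardinal, we answer both forms positively for all group-graded rings whose homogeneous components have cardinalities bounded below~$\aleph_\omega$.
 The group is arbitrary, and no coherence condition is imposed.
 The result covers monomial algebras in any number of variables and algebras of cancellative commutative monoids over any field, as well as commutative rings whose local rings have cardinalities bounded below~$\aleph_\omega$.
 The main step is a compactness theorem proved in ZFC: if all direct sums of modules from a family have injective dimension at most~$n$, then uniform acyclicity of a complex with respect to the family can be tested on subfamilies of cardinality less than~$\aleph_n$.
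 The problem for arbitrary commutative rings is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

 This paper concerns two homological invariants of a ring, and the use of higher derived limits in comparing them.
 We begin with the invariants.

\subsection{{}}
 Let $R$ be an associative ring.
 Denote by $\silp R$ the supremum of the injective dimensions of projective left $R$-modules.
 Denote by $\spli R$ and $\sfli R$ the suprema of the projective and of the flat dimensions of injective left $R$-modules.
 Gedrich and Gruenberg~\cite[1.6]{GG} proved that $\silp R=\spli R$ if both numbers are finite; this is the case of a ring of finite Gorenstein global dimension.
 They asked whether one of the numbers can be finite and the other infinite.

 For an Artin algebra, $\silp R$ and $\spli R$ are the self-injective dimensions on the two sides.
 So part of the question is about left-right symmetry, and this part has a negative answer.
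 Chen and Ding~\cite{CD} found a ring with $\silp R=1$ and $\spli R=\infty$, and Shaul~\cite{Sh} showed that Gorenstein symmetry fails for Noetherian rings.
 What remains is the following problem.

\medskip\noindent\textbf{Problem.}
 \emph{If\/ $\silp R$ and\/ $\silp R^\op$ are finite, are\/ $\spli R$ and\/ $\spli R^\op$ finite?
 In particular, is\/ $\silp R=\spli R$ for a commutative ring~$R$\,?}
\medskip

 The converse implication holds for all rings~\cite{DE}.
 The Problem has a positive answer whenever both $R$ and $R^\op$ satisfy the inequality
\begin{equation} \label{main-inequality}
 \sfli R^\op\le\silp R.
\end{equation}

\subsection{{}}
 The positive answer for commutative Noetherian rings goes back to Jensen~\cite{Jen2}.
 It was extended to $\aleph_0$-Noetherian rings by Emmanouil and Talelli~\cite{Em,ET}, then to weakly coherent and generalized coherent rings by Chatzistavridis--Emmanouil and Wang--Yang (see the introduction to~\cite{DZ}), and to $\aleph_1$-coherent rings by Dai and Zhang~\cite{DZ}.
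 Group rings are treated in~\cite{Em} and~\cite{ZD}.

 Inequality~\eqref{main-inequality} asks for a passage from the vanishing of $\Ext$ into direct sums to the vanishing of $\Tor$.
 For a resolution with countably generated terms, the Mittag-Leffler condition provides such a passage.
 Arguments with closed unbounded sets, of the kind developed in~\cite{Sar,SS}, allow one to go up to~$\aleph_1$~\cite{DZ}.
 See also the preprint~\cite{EO}, which works with the cardinals~$\aleph_m$, \,$m<\omega$.

 For a ring of cardinality $\aleph_\omega$ or more, the second syzygy of a finitely presented module may already need $\aleph_\omega$ generators.
 The inverse systems that arise are then indexed by directed sets of infinite cohomological dimension.
 This happens even for commutative algebras defined by monomial relations.

\subsection{{}}
 Our main result allows syzygies of any size.
 Recall that $\aleph_\omega$ is a \emph{strong limit} cardinal if $2^{\aleph_m}<\aleph_\omega$ for all $m<\omega$.
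 This follows from the generalized continuum hypothesis.

\begin{thm} \label{introd-main}
 Assume that\/ $\aleph_\omega$ is a strong limit cardinal.
 Let $R=\bigoplus_{g\in\Gamma}R_g$ be an algebra over a commutative ring\/~$\Bbbk$, graded by a group\/~$\Gamma$.
 Assume that there is a cardinal $\mu<\aleph_\omega$ such that $|(R_g)_\m|\le\mu$ for all $g\in\Gamma$ and all maximal ideals\/ $\m\subset\Bbbk$.
 Then inequality~\eqref{main-inequality} holds, and the Problem has a positive answer for~$R$.
 In particular, $\silp R=\spli R$ if $R\simeq R^\op$.
\end{thm}

 With $\Bbbk=\Z$, this applies to all graded rings with $|R_g|\le\mu$.
 With $\Gamma$ trivial and $\Bbbk=R$, it applies to all commutative rings with $|R_\m|\le\mu$.
 We also prove versions for extensions of the ground field and for rings with several objects.

 Let us be explicit about the limits of the result.
 It does not cover all commutative rings, and we do not know whether the assumption on $\aleph_\omega$ can be removed.
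 It does show that, if ZFC is consistent, the existence of a counterexample in any of these classes of rings cannot be proved in ZFC.

\subsection{{}}
 We call a complex of free modules $P$ \emph{uniformly $B$-acyclic} in degree~$q$ if the groups $H^q\Hom(U,B)$, where $U$ ranges over the finite subcomplexes of~$P$, form a pro-zero system.
 Inequality~\eqref{main-inequality} follows once free resolutions are known to be uniformly $R$-acyclic in degrees above $\silp R$.
 The grading and the localizations let us replace the coefficient module $R$ by a very large direct sum of small modules.
 The next theorem reduces the number of summands.
 It needs no set-theoretic assumption and no bound on the size of the ring or of the modules.

\begin{thm} \label{introd-compactness}
 Let $B=\bigoplus_{w\in W}B_w$ be a module such that all direct sums of copies of $B$ have injective dimension at most~$n$.
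 Assume that $P$ is uniformly\/ $\bigoplus_{w\in W'}B_w$-acyclic in all degrees\/~$\ge q$ for every subset $W'\subset W$ of cardinality less than\/~$\aleph_n$.
 Then $P$ is uniformly $B$-acyclic in degree~$q$.
\end{thm}

 In the proof, a failure of the conclusion is used to build a class in $\Lim^{n+1}$ over the finite subsets of~$\omega_n$.
 We make no attempt to extend this class to the whole of~$P$.
 Instead, we view it as an element of $\Ext^{n+1}$ from an auxiliary module, where it has to vanish.
 The hypothesis on small subfamilies provides a coherent system of homotopies, which shows that it does not.

 Small subfamilies are handled in Section~\ref{small-secn}, where the top derived limit serves as a higher analogue of the reduced power $B^{\omega}/B^{(\omega)}$.
 Cardinal arithmetic enters only there.
 Both arguments rest on the computations of Section~\ref{limits-secn}.

\section{Preliminaries}

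 Let $\sA$ be a small preadditive category.
 An \emph{$\sA$-module} is a covariant additive functor from $\sA$ to abelian groups; a \emph{right\/ $\sA$-module} is a contravariant one.
 Rings are the categories with one object.
 We put $h_a=\sA(a,{-})$, and write $B^{(X)}$ for the direct sum of copies of $B$ indexed by a set~$X$.

 A \emph{cellular complex} is a chain complex of $\sA$-modules $P$ with $P_j=0$ for $j<0$ and with chosen decompositions $P_j=\bigoplus_\tau h_{a(\tau)}$.
 The indices~$\tau$ are the \emph{$j$-cells}.
 Every module has a cellular resolution.
 A \emph{subcomplex} of $P$ always means a subcomplex spanned by a set of cells; it is \emph{finite} if this set is finite.
 The boundary of a cell involves finitely many cells, so $P$ is the directed union of its finite subcomplexes.

 For a subcomplex $U$ and a module $B$, put
$$
 C^j(U,B)=\Hom_\sA(U_j,B)=\prod\nolimits_\tau B(a(\tau)),
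$$
where $\tau$ ranges over the $j$-cells of~$U$.
 The differential is denoted by~$d$, the cocycles by $Z^j(U,B)$, and the cohomology by $H^j(U,B)$.

 We say that $P$ is \emph{uniformly $B$-acyclic in degree~$q$} if every finite subcomplex $U$ is contained in a finite subcomplex $U'$ such that the map $H^q(U',B)\to H^q(U,B)$ is zero.
 For finite $U$, the functor $C^j(U,{-})$ preserves direct sums.
 So, for $B=\bigoplus_wB_w$, the condition means that a single $U'$ works for all the modules~$B_w$.

\begin{lem} \label{tor-lemma}
 Put $B=\bigoplus_{a\in\sA}h_a$.
 If $P$ is uniformly $B$-acyclic in degree~$q$, then $H_q(E\otimes_\sA P)=0$ for every injective right\/ $\sA$-module~$E$.
\end{lem}

\begin{proof}
 Choose an injective abelian group $G$ containing all the groups $E(a)$.
 Then $E$ embeds into $\Hom_\Z(B,G)$, so it is a direct summand of this module.
 For finite $U$ we have $\Hom_\Z(B,G)\otimes_\sA U\simeq\Hom_\Z(C^\bullet(U,B),G)$.
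 Hence
$$
 H_q(\Hom_\Z(B,G)\otimes_\sA P)\simeq
 \varinjlim\nolimits_U\Hom_\Z(H^q(U,B),G)=0. \qedhere
$$
\end{proof}

 A \emph{$B$-functional of degree~$j$} is an additive map $C^j(P,B)\to\Q/\Z$ that factors through the projection onto $C^j(U,B)$ for some finite subcomplex~$U$.
 We then say that the functional is \emph{carried by}~$U$, and we apply it to cochains on any subcomplex containing~$U$.
 A functional $\chi$ is \emph{closed} if $\chi d=0$.

\begin{lem} \label{filling-lemma}
 Assume that $P$ is uniformly\/ $\bigoplus_{w\in W'}B_w$-acyclic in degree~$j$.
 Then every finite subcomplex $U$ is contained in a finite subcomplex $U'$ with the following property.
 For every $w\in W'$ and every closed $B_w$-functional $\chi$ of degree~$j$ carried by $U$, there is a $B_w$-functional $\psi$ of degree $j+1$ carried by $U'$ such that $\psi d=\chi$.
\end{lem}

\begin{proof}
 Take $U'$ as in the definition of uniform acyclicity.
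 Every element of $Z^j(U',B_w)$ restricts to a coboundary on $U$, so it is annihilated by~$\chi$.
 Thus $\chi$ factors through the image of $d$ in $C^{j+1}(U',B_w)$.
 Extend the resulting map using the injectivity of $\Q/\Z$.
\end{proof}

 Let $J$ be a directed poset and $A=(A_u)_{u\in J}$ be an inverse system of abelian groups.
 The derived limit $\Lim^r_JA$ is the group $\Ext^r$, in the category of inverse systems, from the constant system $\Z$ to~$A$.
 It is also the cohomology of the (normalized) Roos complex
\begin{gather*}
 \Ro^r(A)=\prod\nolimits_{u_0<\dots<u_r}A_{u_0}, \\
 (\partial f)(u_0,\dots,u_{r+1})=
 \sum\nolimits_{i=0}^{r+1}(-1)^if(u_0,\dots,\widehat{u_i},\dots,u_{r+1}),
\end{gather*}
where the map $A_{u_1}\to A_{u_0}$ is applied to the term with $i=0$; see~\cite{Jen2}.

\begin{thm} \label{goblot}
\textup{(a)} If\/ $|J|\le\aleph_k$ with $k<\omega$, then\/ $\Lim^r_JA=0$ for $r>k+1$. \par
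\textup{(b)} Derived limits do not change when $J$ is replaced by a cofinal subset.
 In particular, they all vanish if $A_u=0$ for all $u$ in a cofinal subset.
\end{thm}

\begin{proof}
 Part~(a) is Goblot's theorem~\cite{Gob}.
 For part~(b), see~\cite{Mit}.
\end{proof}

\section{Derived Limits over the Finite Subsets of a Set}
\label{limits-secn}

 Given an infinite set $Y$, let $J(Y)$ be the poset of its nonempty finite subsets.
 For $Y'\subset Y$, let $\Z_{Y'}$ be the subsystem of the constant system on $J(Y)$ whose value is $\Z$ for $u\subset Y'$ and $0$ otherwise.
 Extension by zero from $J(Y')$ to $J(Y)$ is exact and left adjoint to the restriction.
 Therefore,
$$
 \Ext^r(\Z_{Y'},A)\simeq\Lim^r_{J(Y')}A.
$$
 The systems $\Z_u$ with $u\in J(Y)$ are projective generators, as $\Hom(\Z_u,A)=A_u$.

 Suppose that $|Y|=\aleph_k$ with $1\le k<\omega$.
 A \emph{filtration} of $Y$ is a continuous increasing chain of subsets $(Y_\xi)_{\xi<\omega_k}$ with union $Y$, such that $Y_0=\varnothing$ and $|Y_\xi|=\aleph_{k-1}$ for $\xi>0$.

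\begin{lem} \label{filtered-resolution}
 For every filtration of\/ $Y$, there is a projective resolution $K$ of\/ $\Z_Y$ of length at most $k+1$ that is the union of a continuous chain of complexes $(K^\xi)_{\xi<\omega_k}$ such that
\begin{enumerate}
\item $K^0=0$, and $K^\xi$ is a projective resolution of\/ $\Z_{Y_\xi}$;
\item $K^{\xi+1}/K^\xi$ is a projective resolution of\/ $\Z_{Y_{\xi+1}}/\Z_{Y_\xi}$;
\item every term of $K^\xi$ is generated by at most\/ $\aleph_{k-1}$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
 By Theorem~\ref{goblot}(a), the systems $\Z_{Y_\xi}$ have projective dimension at most~$k$.
 So $\Z_{Y_{\xi+1}}/\Z_{Y_\xi}$ has projective dimension at most $k+1$.
 This system has countable values and is supported on the set $J(Y_{\xi+1})$ of cardinality~$\aleph_{k-1}$.
 Hence it has a projective resolution of length at most $k+1$ with $\aleph_{k-1}$-generated terms.
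 Apply the horseshoe lemma at successor ordinals, and take unions at limit ordinals.
\end{proof}

 A \emph{labelled set} is a set $X$ with a map $v\colon X\to J(Y)$.
 For an abelian group $V$, define an inverse system $D(V)$ on $J(Y)$ by
$$
 D(V)_u=\bigoplus\nolimits_{x\in X,\ v(x)\supset u}Ve_x,
$$
the transition maps being the inclusions.
 The symbols $e_x$ mark the summands.

 The following proposition is of the same type as Holt's vanishing results for the cohomology of uncountable locally finite groups~\cite{Holt}.

\begin{prop} \label{vanishing-prop}
 If\/ $|Y|=\aleph_k$ with $k<\omega$, then\/ $\Lim^rD(V)=0$ for all $r\ne k+1$, all labelled sets $X$, and all groups~$V$.
\end{prop}

\begin{proof}
 By Theorem~\ref{goblot}(a), we can assume that $r\le k$.
 For $k=0$, the limit is the intersection of the groups $D(V)_u$.
 It vanishes because the labels are finite and $Y$ is infinite.

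 Let $k\ge1$, and proceed by induction.
 Choose a filtration of $Y$ and a resolution $K$ as in Lemma~\ref{filtered-resolution}.
 Let $f\colon K_r\to D(V)$ be a cocycle.

 First we show that $f$ is a coboundary on each~$K^\xi$.
 The image $f(K^\xi_r)$ involves only the summands indexed by a subset $X_0\subset X$ of cardinality at most~$\aleph_{k-1}$.
 Let $D_0$ be the corresponding direct summand of $D(V)$.
 There is an element $y\in Y$ lying in none of the labels $v(x)$, \,$x\in X_0$.
 Then $(D_0)_u=0$ whenever $y\in u$, so all the derived limits of $D_0$ vanish.
 Hence the projection of $f$ to $D_0$ is a coboundary, and it agrees with $f$ on~$K^\xi$.

 This finishes the case $r=0$.
 For $r\ge1$, we construct compatible cochains $b_\xi\colon K^\xi_{r-1}\to D(V)$ with coboundary $f|_{K^\xi}$, taking unions at limit ordinals.
 Given $b_\xi$, choose any cochain $b$ on $K^{\xi+1}$ with coboundary $f|_{K^{\xi+1}}$.
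 Then $b|_{K^\xi}-b_\xi$ is a cocycle of degree $r-1\le k-1$.
 The restriction of $D(V)$ to $J(Y_\xi)$ is a system of the same form, with the nonempty sets $v(x)\cap Y_\xi$ as labels.
 By the induction hypothesis, $b|_{K^\xi}-b_\xi$ is the coboundary of a cochain~$b'$ on~$K^\xi$.
 The inclusion $K^\xi\to K^{\xi+1}$ is termwise split, so $b'$ extends to $K^{\xi+1}$.
 Subtracting the coboundary of the extension from $b$, we obtain~$b_{\xi+1}$.
 The union of all the $b_\xi$ has coboundary~$f$.
\end{proof}

\begin{cor} \label{functor-L}
 Let\/ $|Y|=\aleph_k$, fix a labelled set $X$, and put $L(V)=\Lim^{k+1}D(V)$. \par
\textup{(a)} The functor $L$ is additive and exact. \par
\textup{(b)} Let $P$ be a cellular complex and $B$ be an\/ $\sA$-module such that $H^j(P,B^{(X')})=0$ for all $j\ge q$ and all sets~$X'$.
 Then $H^q(P,LB)=0$, where $LB=L\circ B$.
\end{cor}

\begin{proof}
 Part~(a) follows from Proposition~\ref{vanishing-prop} and the exactness of the functor~$D$.
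 For part~(b), take a projective resolution $K$ of $\Z_Y$ of length at most $k+1$, and put $B^r(a)=\Hom(K_r,D(B(a)))$.
 Proposition~\ref{vanishing-prop} gives an exact sequence of $\sA$-modules
$$
 0\longrightarrow B^0\longrightarrow\dotsb\longrightarrow B^{k+1}
 \longrightarrow LB\longrightarrow0.
$$
 Each $B^r$ is a direct summand of a product of modules of the form $B^{(X')}$.
 So $H^j(P,B^r)=0$ for $j\ge q$.
 By dimension shifting, $H^q(P,LB)$ embeds into $H^{q+k+1}(P,B^0)=0$.
\end{proof}

 Next we need a nonvanishing result.
 It refines the theorem of Mitchell and Osofsky on the cohomological dimension of~$\omega_k$ \cite{Mit,Os}.
 The device of placing the obstructions into separate direct summands and then using a closed unbounded set goes back to Eklof and Fuchs~\cite{EF}.

\begin{prop} \label{nonvanishing-prop}
 Let\/ $|Y|=\aleph_k$ with $k<\omega$.
 Let $\ell$ be an ordinal-valued function on $Y$ such that $\ell(Y)$ has no largest element and its supremum has cofinality~$\omega_k$.
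 For $u\in J(Y)$, put $\ell(u)=\max_{y\in u}\ell(y)$.
 Let $G$ be an abelian group and $(g_u)_{u\in J(Y)}$ be nonzero elements of~$G$.
 Then there is a labelled set $X$ such that the morphism
$$
 \iota\colon D(\Z)\longrightarrow D',\qquad
 D'_u=\bigoplus\nolimits_{x\in X,\ \ell(v(x))\ge\ell(u)}Ge_x,\qquad
 \iota(e_x)=g_{v(x)}e_x,
$$
induces a nonzero map on\/ $\Lim^{k+1}$.
\end{prop}

\begin{proof}
 For $k=0$, choose a cofinal chain $v(0)\subset v(1)\subset\dotsb$ in $J(Y)$ along which $\ell$ strictly increases, and take $X=\omega$.
 Computing along this chain, we identify the map in question with the map $\Z^\omega/\Z^{(\omega)}\to G^\omega/G^{(\omega)}$ that multiplies the $i$-th coordinate by~$g_{v(i)}$.
 It does not annihilate $(1,1,\dotsc)$.

 Let $k\ge1$.
 Choose a filtration of $Y$ such that each $Y_{\xi+1}$ contains an element $y_\xi$ with $\ell(y_\xi)>\ell(y)$ for all $y\in Y_\xi$.
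 Let $K$ be as in Lemma~\ref{filtered-resolution}.
 Let $S\subset\omega_k$ be the stationary set of all ordinals of cofinality~$\omega_{k-1}$.

 For $\xi\in S$, the induction hypothesis applies to $Y_\xi$ and gives a labelled set~$X_\xi$.
 Denote by $\iota\colon D^\xi\to D'{}^\xi$ the morphism of systems on the whole of $J(Y)$ defined by~$X_\xi$.
 We have a class $c_\xi\in\Ext^k(\Z_{Y_\xi},D^\xi)$ with $\iota c_\xi\ne0$.
 The system $D'{}^\xi$ vanishes at every $u$ containing~$y_\xi$, so $\Ext^k(\Z_{Y_{\xi+1}},D'{}^\xi)=0$.
 Consequently, the connecting map
$$
 \delta\colon\Ext^k(\Z_{Y_\xi},D'{}^\xi)\longrightarrow
 \Ext^{k+1}(\Z_{Y_{\xi+1}}/\Z_{Y_\xi},D'{}^\xi)
$$
is injective.
 Represent the class $\delta c_\xi$ by a morphism $f_\xi\colon K^{\xi+1}_{k+1}/K^\xi_{k+1}\to D^\xi$.
 Then $\iota f_\xi$ is not a coboundary on $K^{\xi+1}/K^\xi$.

 Let $X$ be the disjoint union of the sets $X_\xi$, so that $D(\Z)=\bigoplus_{\xi\in S}D^\xi$ and $D'=\bigoplus_{\xi\in S}D'{}^\xi$.
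 Splitting the filtration, write $K_{k+1}=\bigoplus_\xi K^{\xi+1}_{k+1}/K^\xi_{k+1}$.
 Let $f\colon K_{k+1}\to D(\Z)$ be the direct sum of the maps~$f_\xi$, taken to be zero on the summands with $\xi\notin S$.
 This is a cocycle, since $K_{k+2}=0$.

 Suppose that $\iota f$ is the coboundary of some $b\colon K_k\to D'$.
 By Lemma~\ref{filtered-resolution}(3) and continuity, the ordinals $\xi$ satisfying
$$
 b(K^\xi_k)\subset\bigoplus\nolimits_{\eta\in S,\ \eta<\xi}D'{}^\eta
$$
form a closed unbounded subset of~$\omega_k$.
 Choose such an ordinal $\xi$ in~$S$.
 The $D'{}^\xi$-component of $b$ vanishes on $K^\xi$, so it defines a cochain on $K^{\xi+1}/K^\xi$.
 The coboundary of this cochain is $\iota f_\xi$, a contradiction.
\end{proof}

\section{Uniform Acyclicity for Small Coefficients}
\label{small-secn}

 In this section the values of the coefficient module are small, while the category $\sA$ and the complex $P$ may have any size.

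\begin{thm} \label{small-thm}
 Let $\mu$ be an infinite cardinal with\/ $2^{2^\mu}<\aleph_\omega$, and let $B$ be an\/ $\sA$-module with $|B(a)|\le\mu$ for all $a\in\sA$.
 Let $P$ be a cellular complex such that $H^j(P,B^{(X)})=0$ for all $j\ge q$ and all sets~$X$.
 Then $P$ is uniformly $B$-acyclic in degree~$q$.
\end{thm}

\begin{proof}
 Write $2^{2^\mu}=\aleph_k$.
 Suppose that the conclusion fails for a finite subcomplex~$U$, and put $H=H^q(U,B)$.
 So the map $H^q(U',B)\to H$ is nonzero for every finite $U'\supset U$.
 We will construct a nonzero class in $H^q(P,LB)$, contrary to Corollary~\ref{functor-L}(b).

\smallskip
 \emph{Step 1: a cocycle with values in a double dual.}
 Embed $H$ into an injective abelian group $G$ with $|G|\le\mu$, and consider the exact functor
$$
 \Theta(V)=\Hom_\Z(\Hom_\Z(V,G),\Q/\Z).
$$
 If $|V|\le\mu$, then $|\Theta(V)|\le\aleph_k$.
 The complex $C^\bullet(P,\Theta B)$ is the character dual of the complex $\varinjlim_{U'}\Hom_\Z(C^\bullet(U',B),G)$.
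 Hence
$$
 H^q(P,\Theta B)=\Hom_\Z\bigl(\varinjlim\nolimits_{U'}
 \Hom_\Z(H^q(U',B),G),\>\Q/\Z\bigr).
$$
 By the choice of $U$, the embedding $H\to G$ is a nonzero element of the direct limit.
 Choose a character that does not annihilate it.
 We obtain a cocycle $z\in Z^q(P,\Theta B)$ whose class in $H^q(U,\Theta B)=\Theta(H)$ is nonzero.

\smallskip
 \emph{Step 2: reduction to $\aleph_k$ equations.}
 Let $\mathcal V$ be a set of representatives of the isomorphism classes of abelian groups of cardinality at most~$\mu$.
 There are at most $2^\mu$ such groups and at most $2^\mu$ homomorphisms between them.
 Replacing $B$ by an isomorphic module, we can assume that $B(a)\in\mathcal V$ for all~$a$.

 Call two $q$-cells $\tau$ and $\tau'$ equivalent if $B(a(\tau))=B(a(\tau'))$ and $z(\tau)=z(\tau')$.
 Let $T$ be the set of equivalence classes, and let $V_t\in\mathcal V$ be the group attached to $t\in T$.
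 Then $|T|\le\aleph_k$.

 Let $\Lambda$ be any additive endofunctor of the category of abelian groups.
 A family $s\in\prod_{t\in T}\Lambda(V_t)$ defines a cochain in $C^q(P,\Lambda B)$ that is constant on the equivalence classes.
 The cocycle condition at a given $(q+1)$-cell is an equation
$$
 \sum\nolimits_{i=1}^m\Lambda(f_i)(s_{t_i})=0.
$$
 Here the elements $t_i\in T$ and the maps $f_i\colon V_{t_i}\to V$, with $V\in\mathcal V$, do not depend on~$\Lambda$.
 At most $\aleph_k$ different equations arise in this way.
 List them as $(E_y)_{y\in\omega_k}$, allowing repetitions and trivial equations.

 For $u\in J(\omega_k)$, consider the finite system consisting of the equations $E_y$ with $y\in u$ and the equations of the $(q+1)$-cells of~$U$.
 As its unknowns, take the $s_t$ occurring in these equations together with those attached to the $q$-cells of~$U$.
 Let $\Sigma_u$ be its group of solutions for $\Lambda=\mathrm{Id}$.
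 Restriction to $U$ defines a homomorphism $\pi_u\colon\Sigma_u\to H$.
 As $\Theta$ is exact, $\Theta(\pi_u)$ is the analogous homomorphism for $\Lambda=\Theta$.
 The latter is nonzero by Step~1, so $\pi_u\ne0$.
 Choose $s^u\in\Sigma_u$ with $g_u=\pi_u(s^u)\ne0$, and put $s^u_t=0$ for all the remaining $t\in T$.

\smallskip
 \emph{Step 3: assembling the solutions.}
 Apply Proposition~\ref{nonvanishing-prop} to $Y=\omega_k$, the identity function~$\ell$, and the elements $g_u\in H$.
 We get a labelled set $X$, hence a functor $L$, and a class $c\in L(\Z)$ with $\iota c\ne0$.
 The morphism $\iota$ factors through the morphism $\gamma\colon D(\Z)\to D(H)$ given by $\gamma(e_x)=g_{v(x)}e_x$.
 So $\gamma c\ne0$ in $L(H)$.

 For $t\in T$, let $\tilde s_t\in L(V_t)$ be the image of $c$ under the morphism
$$
 D(\Z)\longrightarrow D(V_t),\qquad e_x\longmapsto s_t^{v(x)}e_x.
$$
 The left-hand side of $E_y$, evaluated at~$\tilde s$, is the image of $c$ under a morphism that annihilates $e_x$ whenever $y\in v(x)$.
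 Such a morphism factors through the direct summand of $D(\Z)$ spanned by the $e_x$ with $y\notin v(x)$.
 This summand vanishes at all $u\ni y$, so its derived limits are zero.
 Thus $\tilde s$ satisfies all the equations and defines a cocycle in $Z^q(P,LB)$.

 The restriction of this cocycle to $U$ is the image of $c$ under the morphism $D(\Z)\to D(Z^q(U,B))$ taking $e_x$ to $(s^{v(x)}|_U)e_x$.
 Since $L$ is exact, we have $H^q(U,LB)=L(H)$, and the class of the restriction is $\gamma c\ne0$.
 Therefore $H^q(P,LB)\ne0$, which is the desired contradiction.
\end{proof}

\section{The Compactness Theorem}

 The bound on the injective dimension enters through the next lemma.
 Notice that the subcomplexes in it are not assumed to be exact anywhere.

\begin{lem} \label{homotopy-lemma}
 Let $F$ be an\/ $\sA$-module of injective dimension at most~$n$.
 Let $(U_u)_{u\in J}$ be an increasing family of subcomplexes of a cellular complex, indexed by a directed poset.
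 Let $c\in\Ro^{n+1}(Z^q(U_\bullet,F))$ satisfy $\partial c=0$.
 Then there are cochains $b^r\in\Ro^r(C^{q+n-r}(U_\bullet,F))$, \,$0\le r\le n$, such that
$$
 \partial b^n=c,\qquad db^r=\partial b^{r-1}\quad(1\le r\le n),
 \qquad db^0=0.
$$
\end{lem}

\begin{proof}
 Let $N_u$ be the cokernel of $(U_u)_{q+1}\to(U_u)_q$, so that $\Hom_\sA(N_u,F)=Z^q(U_u,F)$.
 Since direct limits are exact, the bar complex $M$ with the terms $M_r=\bigoplus_{u_0<\dots<u_r}N_{u_0}$ is a resolution of the module $N=\varinjlim N_u$.
 The cocycle $c$ is a morphism of complexes $M\to F[n+1]$.
 It vanishes in the derived category, because $\Ext^{n+1}_\sA(N,F)=0$.

 Consider the bicomplex
$$
 Q_{r,j}=\bigoplus\nolimits_{u_0<\dots<u_r}(U_{u_0})_{q+j},\qquad r,j\ge0.
$$
 Its total complex consists of projective modules in nonnegative homological degrees, and it maps naturally to~$M$.
 So the composition $\Tot Q\to M\to F[n+1]$ is homotopic to zero.
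 Up to signs, the components $Q_{r,n-r}\to F$ of a homotopy are the required cochains~$b^r$.
\end{proof}

 The following is Theorem~\ref{introd-compactness} from the Introduction.

\begin{thm} \label{compactness-thm}
 Let $B=\bigoplus_{w\in W}B_w$ be an\/ $\sA$-module such that $B^{(X)}$ has injective dimension at most~$n$ for every set~$X$.
 Let $P$ be a cellular complex that is uniformly\/ $\bigoplus_{w\in W'}B_w$-acyclic in all degrees\/ $\ge q$ for every $W'\subset W$ with $|W'|<\aleph_n$.
 Then $P$ is uniformly $B$-acyclic in degree~$q$.
\end{thm}

\begin{proof}
 Suppose that the conclusion fails for a finite subcomplex~$U$.
 Put $J=J(\omega_n)$ and $\ell(u)=\max u$.

\smallskip
 \emph{Step 1: cocycles and coherent homotopies.}
 We construct the following data.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item For each $u\in J$, a finite subcomplex $U_u\supset U$, such that $U_{u'}\subset U_u$ for $u'\subset u$.
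\item For each $u\in J$, an index $w(u)\in W$, a cocycle $z_u\in Z^q(U_u,B_{w(u)})$, and a closed $B_{w(u)}$-functional $\phi_u$ of degree~$q$ carried by $U$, such that $g_u=\phi_u(z_u)\ne0$.
\item For each chain $u_0\subsetneq\dots\subsetneq u_p$ in $J$ and each $v\in J$ with $\ell(v)<\ell(u_0)$, a $B_{w(v)}$-functional $\psi_v(u_0,\dots,u_p)$ of degree $q+p+1$ carried by $U_{u_p}$, such that
\begin{align}
 \psi_v(u_0)\,d&=\phi_v, \label{psi-zero}\\
 \psi_v(u_0,\dots,u_p)\,d&=\sum\nolimits_{i=0}^p(-1)^i
 \psi_v(u_0,\dots,\widehat{u_i},\dots,u_p),\quad p\ge1. \label{psi-higher}
\end{align}
\end{enumerate}
 It is essential in~(iii) that the finite subcomplex $U_{u_p}$ does not depend on~$v$.

 Well-order $J$ first by $\ell(u)$, then by the cardinality of $u$, and then arbitrarily.
 An element $u$ is preceded by all its proper subsets in $J$ and by all $v$ with $\ell(v)<\ell(u)$.

 At the stage~$u$, there are finitely many chains ending in $u_p=u$.
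 Treat them in the order of increasing~$p$.
 For a given chain, the right-hand side of \eqref{psi-zero} or~\eqref{psi-higher} has already been defined, and it is carried by a finite subcomplex independent of~$v$.
 It is closed: for $p=0$ by~(ii), for $p=1$ by~\eqref{psi-zero}, and for $p\ge2$ by~\eqref{psi-higher} for the shorter chains.
 The set $W'=\{w(v)\mid\ell(v)<\ell(u_0)\}$ has cardinality less than~$\aleph_n$.
 So Lemma~\ref{filling-lemma}, in degree $q+p$, provides the functionals $\psi_v(u_0,\dots,u_p)$ for all these~$v$, carried by one finite subcomplex.

 Choose a finite subcomplex $U_u$ containing $U$, the subcomplexes $U_{u'}$ for $u'\subsetneq u$, and the finitely many carriers just obtained.
 The map $H^q(U_u,B)\to H^q(U,B)$ is nonzero.
 So there are $w(u)\in W$ and $z_u\in Z^q(U_u,B_{w(u)})$ such that $z_u|_U$ is not a coboundary.
 Take for $\phi_u$ a character of $C^q(U,B_{w(u)})$ that annihilates the coboundaries, but not~$z_u|_U$.
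 This completes the construction.

\smallskip
 \emph{Step 2: a class in the derived limit.}
 Apply Proposition~\ref{nonvanishing-prop} with $k=n$ to the elements $g_u\in\Q/\Z$.
 We get a labelled set $X$ and a cocycle $c_0\in\Ro^{n+1}(D(\Z))$ such that $\iota c_0$ is not a coboundary in $\Ro^\bullet(D')$.

 Put $F=\bigoplus_{x\in X}B_{w(v(x))}$.
 This is a direct summand of $B^{(X)}$, so its injective dimension is at most~$n$.
 For $u\subset v(x)$, send $e_x$ to the cocycle $z_{v(x)}|_{U_u}$ placed in the $x$-th summand of~$F$.
 This defines a morphism of inverse systems $D(\Z)\to Z^q(U_\bullet,F)$.
 Let $c$ be the image of~$c_0$, and let $b^0,\dots,b^n$ be the cochains provided by Lemma~\ref{homotopy-lemma}.

 View $D'$ as a subsystem of the constant system $A=(\Q/\Z)^{(X)}$.
 The quotient system $\bar A=A/D'$ is given by
$$
 \bar A_u=\bigoplus\nolimits_{x\in X,\ \ell(v(x))<\ell(u)}(\Q/\Z)e_x,
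$$
with the projections as transition maps.
 Since $U_u$ is finite, any cochain $f\in C^j(U_u,F)$ has only finitely many nonzero components $f_x\in C^j(U_u,B_{w(v(x))})$.
 So the rule $\phi(f)=\sum_x\phi_{v(x)}(f_x)e_x$ defines a morphism of systems $\phi\colon C^q(U_\bullet,F)\to A$.
 By~(ii), we have $\phi c=\iota c_0$.
 Thus the cochain $a=\phi b^n\in\Ro^n(A)$ satisfies
\begin{equation} \label{a-bounds}
 \partial a=\iota c_0.
\end{equation}

\smallskip
 \emph{Step 3: the image $\bar a$ of $a$ in $\Ro^n(\bar A)$ is a coboundary.}
 Given a cochain $f\in\Ro^r(C^{q+p+1}(U_\bullet,F))$, define $\psi^p\cdot f\in\Ro^{p+r}(\bar A)$ by
$$
 (\psi^p\cdot f)(u_0,\dots,u_{p+r})=\sum_{\ell(v(x))<\ell(u_0)}
 \psi_{v(x)}(u_0,\dots,u_p)\bigl(f(u_p,\dots,u_{p+r})_x\bigr)\,e_x.
$$
 The terms make sense, because $f(u_p,\dots,u_{p+r})$ is a cochain on $U_{u_p}$ and all the functionals involved are carried by~$U_{u_p}$.
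 The sum is finite, because $U_{u_p}$ is finite.
 The Leibniz rule for the cup product, together with~\eqref{psi-higher}, gives
\begin{equation} \label{leibniz}
 \partial(\psi^p\cdot f)=\psi^{p+1}\cdot df+(-1)^p\,\psi^p\cdot\partial f.
\end{equation}

 Put $a_p=\psi^p\cdot db^{n-p}\in\Ro^n(\bar A)$ for $0\le p\le n$.
 Then $a_0=\bar a$ by~\eqref{psi-zero}, and $a_n=0$ since $db^0=0$.
 For $p<n$ we have $db^{n-p}=\partial b^{n-p-1}$, so formula~\eqref{leibniz} yields
$$
 \partial(\psi^p\cdot b^{n-p-1})=a_{p+1}+(-1)^pa_p.
$$
 It follows that $\bar a=\partial\bar e$ for some $\bar e\in\Ro^{n-1}(\bar A)$, where $\Ro^{-1}=0$.

 Lift $\bar e$ to a cochain $e\in\Ro^{n-1}(A)$.
 Then $a-\partial e$ belongs to $\Ro^n(D')$, and its coboundary is $\iota c_0$ by~\eqref{a-bounds}.
 This contradicts the choice of~$c_0$.
\end{proof}

\begin{cor} \label{sum-of-small}
 Assume that\/ $\aleph_\omega$ is a strong limit cardinal.
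 Let $B=\bigoplus_{w\in W}B_w$ be an\/ $\sA$-module with $|B_w(a)|\le\mu$ for all $w$ and~$a$, where $\mu<\aleph_\omega$.
 Assume that all the modules $B^{(X)}$ have injective dimension at most~$n$.
 Then every cellular resolution of an\/ $\sA$-module is uniformly $B$-acyclic in all degrees $q>n$.
\end{cor}

\begin{proof}
 Let $P$ be a cellular resolution of a module~$N$.
 Let $B'=\bigoplus_{w\in W'}B_w$ with $|W'|<\aleph_n$.
 The values of $B'$ have cardinality at most $\nu=\max(\mu,\aleph_n)$, and $2^{2^\nu}<\aleph_\omega$.
 For $j>n$ we have $H^j(P,B'{}^{(X)})=\Ext^j_\sA(N,B'{}^{(X)})=0$.
 By Theorem~\ref{small-thm}, the complex $P$ is uniformly $B'$-acyclic in all degrees above~$n$.
 Now apply Theorem~\ref{compactness-thm}.
\end{proof}

\section{The Gedrich--Gruenberg Equality}

 \emph{Throughout this section, $\aleph_\omega$ is assumed to be a strong limit cardinal.}
 We start with rings with several objects.

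\begin{cor} \label{categories-cor}
 Let\/ $\sA$ be a small preadditive category, with any number of objects, whose groups of morphisms have cardinalities at most $\mu<\aleph_\omega$.
 If all projective\/ $\sA$-modules have injective dimension at most~$n$, then all injective right\/ $\sA$-modules have flat dimension at most~$n$.
\end{cor}

\begin{proof}
 Apply Corollary~\ref{sum-of-small} to the family $(h_a)_{a\in\sA}$, and use Lemma~\ref{tor-lemma}.
\end{proof}

 The next lemma is known; see~\cite{ET}.

\begin{lem} \label{flat-lemma}
 If\/ $\silp R\le n$, then all flat left $R$-modules have projective dimension at most~$n$ and injective dimension at most~$n$.
\end{lem}

\begin{proof}
 A module of finite projective dimension~$m$ has a nonzero $\Ext^m$ into some projective module, so $m\le n$.
 By a theorem of Jensen~\cite[Proposition~6]{Jen}, finiteness of the finitistic projective dimension implies that flat modules have finite projective dimension.
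 Thus a flat module has a finite resolution by projective modules.
 These have injective dimension at most~$n$, hence so does the flat module.
\end{proof}

 Let us say that a ring $R$ is \emph{finely graded} if it has a structure as in Theorem~\ref{introd-main}.
 So $R$ is an algebra over a commutative ring $\Bbbk$, graded by a group $\Gamma$, the components $R_g$ are $\Bbbk$-submodules, and $|(R_g)_\m|\le\mu$ for a fixed infinite cardinal $\mu<\aleph_\omega$, all $g\in\Gamma$, and all maximal ideals $\m\subset\Bbbk$.
 The opposite of a finely graded ring is finely graded.

\begin{prop} \label{graded-prop}
 Let $R$ be a finely graded ring with\/ $\silp R\le n$.
 Then every finitely presented left $R$-module $M$ has a free resolution that is uniformly $R$-acyclic in all degrees $q>n$.
\end{prop}

\begin{proof}
 The module $M$ need not be $\Gamma$-graded, so we coarsen the grading.
 Choose a finite presentation matrix for~$M$.
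 Its entries belong to $\bigoplus_{g\in\Delta}R_g$ for a finitely generated, hence countable, subgroup $\Delta\subset\Gamma$.
 Let $\sA$ be the category whose objects are the cosets $a\in\Gamma/\Delta$, with
$$
 \sA(a,b)=\bigoplus\nolimits_{g\in\Gamma,\ ga=b}R_g
$$
and with the composition given by the multiplication in~$R$.
 Each of these direct sums has countably many summands.

 The functor $\sigma N=\bigoplus_aN(a)$ from $\sA$-modules to $R$-modules is exact and faithful, and $\sigma h_a\simeq R$.
 Its right adjoint $\rho$ is given by $(\rho F)(a)=F$ for all~$a$, the morphisms acting by multiplication.
 The functor $\rho$ is exact and preserves direct sums.
 It also preserves injectives, since $\sigma$ is exact.
 So $\rho$ does not increase injective dimensions.

 For a fixed coset $b$, every $g\in\Gamma$ satisfies $ga=b$ for exactly one~$a$.
 Hence $\rho R=\bigoplus_ah_a$, and therefore
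$$
 B:=\rho\Bigl(\bigoplus\nolimits_\m R_\m\Bigr)
 =\bigoplus\nolimits_{a,\m}(h_a)_\m.
$$
 The values of the modules $(h_a)_\m$ have cardinality at most~$\mu$.
 Each $B^{(X)}$ is obtained by applying $\rho$ to a flat $R$-module, so its injective dimension is at most~$n$ by Lemma~\ref{flat-lemma}.
 Thus Corollary~\ref{sum-of-small} applies to~$B$.

 The presentation matrix of $M$ defines a morphism between finite direct sums of copies of~$h_\Delta$.
 Its cokernel $N$ satisfies $\sigma N\simeq M$.
 Let $P$ be a cellular resolution of~$N$.
 Then $\sigma P$ is a free resolution of $M$ with the same cells and the same subcomplexes.
 For a finite subcomplex $U$, adjunction and exactness of localization give
$$
 H^q(U,B)\simeq\bigoplus\nolimits_\m H^q(\sigma U,R)_\m.
$$
 For $q>n$, choose a finite $U'\supset U$ such that $H^q(U',B)\to H^q(U,B)$ vanishes.
 Then the $\Bbbk$-linear map $H^q(\sigma U',R)\to H^q(\sigma U,R)$ vanishes at every maximal ideal, so it is zero.
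\end{proof}

 The following theorem contains Theorem~\ref{introd-main}.
 All the invariants in it refer to ordinary, ungraded modules.

\begin{thm} \label{main-thm}
 Let $R$ be a ring of one of the following two kinds:
\begin{enumerate}
\item a finely graded ring;
\item a ring $K\otimes_{K_0}R^0$, where $K_0\subset K$ is any field extension and $R^0$ is a group-graded $K_0$-algebra such that $K_0$ and all the components $R^0_g$ have cardinality at most $\mu<\aleph_\omega$.
\end{enumerate}
 Then \par
\textup{(a)} one has\/ $\sfli R^\op\le\silp R$; \par
\textup{(b)} the numbers\/ $\silp R$ and\/ $\silp R^\op$ are both finite if and only if\/ $\spli R$ and\/ $\spli R^\op$ are both finite, and in this case\/ $\silp R=\spli R$ and\/ $\silp R^\op=\spli R^\op$; \par
\textup{(c)} if $R\simeq R^\op$, and in particular if $R$ is commutative, then\/ $\silp R=\spli R$.
\end{thm}

\begin{proof}
 Part~(a): assume that $\silp R=n<\infty$, and let $M$ be a finitely presented left $R$-module.
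 We claim that $M$ has a free resolution that is uniformly $R$-acyclic in all degrees above~$n$.
 In case~(1), this is Proposition~\ref{graded-prop}.

 In case~(2), there is a subfield $K_1\subset K$, finitely generated over $K_0$, such that $M\simeq K\otimes_{K_1}M^1$ for a finitely presented module $M^1$ over $R^1=K_1\otimes_{K_0}R^0$.
 The ring $R^1$ is finely graded, and $R$ is a direct sum of copies of $R^1$ as an $R^1$-bimodule.
 So the restriction of scalars preserves injectives, and every projective $R^1$-module is a direct summand of the restriction of a free $R$-module.
 Hence $\silp R^1\le n$.
 Let $P$ be the resolution of $M^1$ provided by Proposition~\ref{graded-prop}.
 For finite $U\subset P$ we have $C^\bullet(K\otimes_{K_1}U,\>R)\simeq K\otimes_{K_1}C^\bullet(U,R^1)$.
 Thus $K\otimes_{K_1}P$ is a resolution of $M$ as claimed.

 By Lemma~\ref{tor-lemma}, we obtain $\Tor^R_{n+1}(E,M)=0$ for all injective right $R$-modules~$E$.
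 Since $\Tor$ commutes with direct limits, this holds for all left modules~$M$, which proves~(a).

 Part~(b): the ring $R^\op$ is of the same kind as~$R$.
 By part~(a) for $R^\op$, injective left $R$-modules have flat dimension at most $\silp R^\op$.
 By Lemma~\ref{flat-lemma}, it follows that
$$
 \spli R\le\silp R^\op+\silp R,
$$
and the same bound holds for $\spli R^\op$.
 Conversely, for any ring, finiteness of $\spli R$ and $\sfli R^\op$ implies finiteness of $\silp R$, by a theorem of Dalezios and Emmanouil~\cite{DE}.
 Finally, $\silp$ and $\spli$ agree when both are finite~\cite[1.6]{GG}.

 Part~(c) follows from part~(b).
\end{proof}

\begin{exs}
 Let $K$ be any field and $X$ be any set.

\smallskip
 (1)~A quotient of the polynomial ring $K[X]$ by a monomial ideal is defined over the prime field.
 It is graded by $\Z^{(X)}$, with components of dimension at most one.
 So it satisfies $\silp R=\spli R$.
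 This includes the Stanley--Reisner rings of all simplicial complexes.

\smallskip
 (2)~Let $S$ be a submonoid of a group.
 Then Theorem~\ref{main-thm} applies to the monoid algebra $K[S]$ and to its quotients by monomial ideals.
 One can take for $S$ any cancellative commutative monoid.
 Taking a free monoid, one obtains all noncommutative monomial algebras.

\smallskip
 (3)~The theorem applies to every algebra $R$ over a commutative ring $\Bbbk$ whose localizations $R_\m$ have cardinalities bounded below~$\aleph_\omega$.
 The number of maximal ideals is unrestricted.

\smallskip
 (4)~These classes satisfy no cardinal bound on syzygies.
 For instance, let $X$ be infinite and $R=K[X]/(X)^2$.
 The annihilator of any variable needs $|X|$ generators.
 So, if $|X|\ge\aleph_\omega$, then $R$ is not $\aleph_m$-coherent for any $m<\omega$.
\end{exs}

\begin{rem}
 Two questions are left open.
 The first is whether Theorem~\ref{main-thm} holds in ZFC.
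 For given $\mu$ and~$n$, the proof uses only the inequality $2^{2^\nu}<\aleph_\omega$ for $\nu=\max(\mu,\aleph_n)$.
 By Theorem~\ref{compactness-thm}, it would suffice to prove Corollary~\ref{sum-of-small} in ZFC for families of fewer than $\aleph_n$ modules.

 The second is the Problem for arbitrary rings.
 For a large commutative local ring with no fine grading, our argument has no decomposition of the coefficient module into small summands to start from.
\end{rem}

\end{document}
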